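\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\hyp}{\mathbb H}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}

\begin{document}

\title[Fourier expansions and essential dimension]{Fourier expansions and the essential dimension of modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farb, Kisin and Wolfson showed that certain $S_n$-covers of Siegel modular varieties have the largest essential dimension at $2$ that an $S_n$-cover can have. They deduced this from a lower bound for congruence covers, valid at every prime. We give a short proof of both theorems. The leading Fourier coefficient of a modular form yields a compact real torus inside any dense Zariski open set, and a period over this torus is an integer prime to $p$. The proof needs neither reduction modulo $p$ nor toroidal compactifications.
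\end{abstract}

\maketitle

\section{Introduction}

Hermite and Klein solved the quintic with elliptic modular functions, and Kronecker and Klein asked how many parameters such solutions really require. Farb, Kisin and Wolfson \cite{FKW2} gave a precise sense in which Siegel modular functions are as complicated as the roots of the general polynomial. The aim of this paper is to derive their theorem from the Fourier expansion of a modular form and the computation of one integral.

\medskip
\noindent
{\bf Essential dimension at \boldmath$p$ of congruence covers.}
All varieties are complex. The \emph{essential dimension at $p$} of a finite cover $\tilde X\to X$, written $\ed(\tilde X/X;p)$, is the least $d$ such that, after a base change of degree prime to $p$, the cover is birationally pulled back from a $d$-dimensional variety \cite{BR,RY}. Its maximum over all Galois covers with group $G$ is written $\ed(G;p)$.

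Let $\A_{g,M}$ be the coarse moduli space of principally polarized abelian varieties of dimension $g$ with symplectic level $M$ structure. For $N$ prime to $p$, regard $\Sp_{2g}(\F_p)$ as a direct factor of $\Sp_{2g}(\Z/pN\Z)$. For $G\subset\Sp_{2g}(\F_p)$ put $\A_{g,G}=\A_{g,pN}/G$.

\begin{ithm}[{\cite[Theorem 1]{FKW2}}]\label{it:Sn}
Let $n\ge2$ and let $N\ge1$ be odd. Put $g=\lceil n/2\rceil-1$ if $n\ne2,4$, and $g=n/2$ if $n=2,4$. There is an embedding $S_n\subset\Sp_{2g}(\F_2)$ for which
\[
\ed(\A_{g,2N}/\A_{g,S_n};2)=\lfloor n/2\rfloor=\ed(S_n;2).
\]
\end{ithm}

The statement in \cite{FKW2} has $N\ge3$, and $g=\lceil n/2\rceil-1$ for all $n\geq 2$. The change at $n=2,4$ is necessary: $\Sp_0(\F_2)$ and $\Sp_2(\F_2)$ have orders $1$ and $6$, so they do not contain $S_2$ and $S_4$ respectively. The second equality is due to Meyer and Reichstein \cite{MR}, and we reprove it along the way. As in \cite{FKW2}, the main step is the following general bound.

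\begin{ithm}[{\cite[Theorem 2]{FKW2}}]\label{it:main}
Let $g\ge1$, let $p$ be a prime, and let $N\ge1$ be prime to $p$. For every subgroup $G\subset\Sp_{2g}(\F_p)$ and every Siegel parabolic of $\Sp_{2g}$ over $\F_p$, with unipotent radical $U$,
\[
\ed(\A_{g,pN}/\A_{g,G};p)\ \ge\ \dim_{\F_p}G\cap U(\F_p).
\]
\end{ithm}

For $G=\Sp_{2g}(\F_p)$ the right side is $\dim\A_{g,N}$, so this includes the $p$-incompressibility of $\A_{g,pN}\to\A_{g,N}$ proved in \cite{FKW1}.

\medskip
\noindent
{\bf Methods.}
The group $U(\F_p)$ acts on $\A_{g,pN}$ through real translations of the Siegel upper half space, and so preserves the tori on which $\operatorname{Im}\tau$ is constant. Far out along a generic ray, one term of the Fourier series of a modular form outweighs all the others. Hence any proper subvariety misses one of these tori (Lemma~\ref{l:torus}). Now let $r=\dim_{\F_p}G\cap U(\F_p)$, and suppose that the cover is pulled back from $\tilde Y\to Y$ after a base change of degree $m$. Kummer theory gives a holomorphic $r$-form on $\tilde Y$, and we compute that it has a period congruent to $m$ modulo $p$ (Proposition~\ref{p:period}). If $p\nmid m$ the form is nonzero, so $\dim Y\ge r$. The only facts about $\A_{g,M}$ that we quote are classical, and are listed in \ref{para:siegel}.

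There are three earlier approaches. The proof in \cite{FKW2} builds on \cite{FKW1}, and uses integral models, Serre--Tate theory and finite flat group schemes. Brosnan and Fakhruddin \cite{BF}, following a suggestion of Reichstein, find fixed points by means of toroidal compactifications and then apply the fixed point method; Chen \cite{Ch} extends this to mixed Shimura varieties. The third approach is the closest to ours. Burda \cite{Bu} bounds essential dimension by finding tori that avoid a given hypersurface, evaluating a cup product of characteristic classes on them, and using the bound on the homotopy dimension of an affine variety. Farb, Kisin and Wolfson observe in \cite{FKW3} that, through toroidal compactifications, Burda's results apply to congruence covers of quotients of tube domains.

The idea of testing a cover on tori is thus Burda's, and our period is a de Rham version of his cup product. Locating a zero-free torus by a dominant monomial is familiar from amoebas of Laurent polynomials \cite[Chapter 6]{GKZ}. Our contribution is to apply that estimate directly to Fourier series, which removes the toroidal compactification, and to let a single integral replace the characteristic classes, the topology of affine varieties and the transfer argument for covers of degree prime to $p$. The method needs a cusp, and we make no claim about the compact Shimura varieties treated in \cite{FKW1}.

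\section{Moduli of abelian varieties}

\subsection{Essential dimension}

\begin{para}\label{para:ed}
A \emph{$G$-cover} is a $G$-torsor $\tilde X\to X$ with $X$ irreducible; $\tilde X$ may be disconnected. Everything below is birational, so we pass freely to dense open subsets of the base. In particular, a faithful action of a finite group on an irreducible variety defines a $G$-cover.

By definition, $\ed(\tilde X/X;p)$ is the least value of $\dim Y$ over all diagrams of dominant rational maps of irreducible varieties
\[
X\dashleftarrow E\dashrightarrow Y
\]
such that $E$ is generically finite over $X$ of degree prime to $p$, and $\tilde X\times_XE$ is generically the pullback of a finite cover $\tilde Y\to Y$.

We may assume that $\tilde Y\to Y$ is a $G$-cover and that $\tilde X\times_XE\dashrightarrow\tilde Y$ is equivariant. Indeed, replace $\CC(Y)$ by its algebraic closure in $\CC(E)$, which does not change $\dim Y$. The absolute Galois group of $\CC(E)$ then surjects onto that of $\CC(Y)$. The action of $G$ on the geometric generic fiber commutes with the first group, hence with the second, and so it descends to $\tilde Y$.

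We will use the following standard form of Hilbert's Theorem 90 (cf.\ \cite{BR}) for both the lower and the upper bound.
\end{para}

\begin{lemma}\label{l:90}
Let a finite group $B$ act freely on a smooth affine variety $P$, possibly disconnected, and linearly on $\CC^d$. Let $W\subset\CC^d$ be a nonempty $B$-stable Zariski open set. Then there is an equivariant morphism $f\colon P\to\CC^d$ with $f^{-1}(W)$ dense in $P$.
\end{lemma}

\begin{proof}
Fix $w\in W$, and choose points $y_\nu\in P$, one above each component of $P/B$. By interpolation there is a morphism $\lambda\colon P\to\CC^d$ with $\lambda(y_\nu)=w$ and $\lambda(by_\nu)=0$ for $b\ne1$. Then $f(y)=\sum_{b\in B}b^{-1}\lambda(by)$ is equivariant and $f(y_\nu)=w$. So the $B$-stable open set $f^{-1}(W)$ meets every component of $P$.
\end{proof}

\subsection{Periods over tori}

Write $e_1,\dots,e_r$ for the standard basis of $\RR^r$.

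\begin{prop}\label{p:period}
Let $\tilde X\to X$ be a $G$-cover, and let $h_1,\dots,h_r$ be a basis of a subgroup $H\cong(\Z/p\Z)^r$ of $G$. Suppose that for every smooth dense Zariski open $X_0\subset X$ there is a $C^\infty$ map $\phi\colon\RR^r\to\tilde X|_{X_0}$ with
\[
\phi(x+e_k)=h_k\,\phi(x)\qquad(x\in\RR^r,\ 1\le k\le r).
\]
Then $\ed(\tilde X/X;p)\ge r$.
\end{prop}

\begin{proof}
Take $E$ and $\tilde Y\to Y$ as in \ref{para:ed}, with $Y$ smooth and affine, and let $m$ be the degree of $E$ over $X$. Apply Lemma~\ref{l:90} to $P=\tilde Y$, with $H$ acting diagonally on $W=(\CC^\times)^r$. After shrinking $Y$, we get nowhere vanishing regular functions $f_1,\dots,f_r$ on $\tilde Y$ with
\[
f_j(h_ky)=e^{2\pi i\delta_{jk}/p}f_j(y).
\]
It suffices to show that the holomorphic $r$-form
\[
\omega=\bigwedge_{j=1}^r\frac{p}{2\pi i}\,\frac{df_j}{f_j}
\]
on $\tilde Y$ is not identically zero, since this forces $\dim Y\ge r$.

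Shrink $X$ so that it is smooth, $E\to X$ is finite \'etale, and $\tilde X\times_XE\to\tilde Y$ is a morphism. Now choose $\phi$. It induces a map $\RR^r/\Z^r\to X$, and we put
\[
\tilde S=\RR^r\times_XE,\qquad S=\tilde S/\Z^r=(\RR^r/\Z^r)\times_XE.
\]
Then $S$ is an $m$-sheeted covering space of the torus $\RR^r/\Z^r$. So it is a closed oriented manifold, and $\int_Sdx_1\wedge\dots\wedge dx_r=m$.

The map $\psi\colon\tilde S\to\tilde X\times_XE\to\tilde Y$ induced by $\phi$ carries translation by $e_k$ to the action of $h_k$. Hence
\[
u_j=e^{-2\pi ix_j/p}\,(f_j\circ\psi)
\]
is $\Z^r$-invariant, and is a smooth function $S\to\CC^\times$. With $\alpha_j=\frac1{2\pi i}\frac{du_j}{u_j}$, we find that $\psi^*\omega$ is the pullback to $\tilde S$ of the form $\bigwedge_j(dx_j+p\alpha_j)$ on $S$. The closed $1$-forms $dx_j$ and $\alpha_j$ have integer periods, so the product of any $r$ of them has integer integral over $S$. Expanding, we get
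\[
\int_S\bigwedge_{j=1}^r(dx_j+p\alpha_j)\ \in\ m+p\Z.
\]
Since $p\nmid m$, the integral is nonzero. Therefore $\omega\ne0$.
\end{proof}

\subsection{Tori near the cusp}

\begin{para}\label{para:siegel}
Let $\hyp_g$ be the space of symmetric complex $g\times g$ matrices with positive definite imaginary part, and let $\Gamma(M)$ be the kernel of $\Sp_{2g}(\Z)\to\Sp_{2g}(\Z/M\Z)$. Then $\A_{g,M}(\CC)=\Gamma(M)\backslash\hyp_g$, and we write $[\tau]$ for the class of $\tau$. The group $\Sp_{2g}(\Z/M\Z)$ acts on this quotient with kernel $\{\pm1\}$, and $\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ acts by $[\tau]\mapsto[\tau+B]$. For $M\ge3$ we use two classical facts.
\begin{enumerate}
\item (Baily.) The modular forms for $\Gamma(M)$ of a suitable weight embed $\A_{g,M}$ as a locally closed subvariety of projective space. See \cite[Theorem 10.11]{BB} or \cite[Chapter V, \S2]{FC}.
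\item Every modular form for $\Gamma(M)$ has an absolutely convergent expansion
\[
F(\tau)=\sum_Ta(T)\,e^{2\pi i\tr(T\tau)},
\]
where $T$ runs over the positive semidefinite symmetric matrices with $2MT$ integral. Semidefiniteness is part of the definition when $g=1$, and is Koecher's principle when $g\ge2$. See \cite[Chapters I and II]{Fr}.
\end{enumerate}
\end{para}

\begin{lemma}\label{l:torus}
Let $Z\subsetneq\A_{g,M}$ be Zariski closed. There is a positive definite real symmetric matrix $C$ such that $[R+iC]\notin Z$ for every real symmetric matrix $R$.
\end{lemma}

\begin{proof}
Replacing $Z$ by its preimage in $\A_{g,3M}$, we may assume $M\ge3$. By \ref{para:siegel}(1), some homogeneous polynomial in the projective coordinates vanishes on $Z$ but not on all of $\A_{g,M}$. This is a nonzero modular form $F=\sum a(T)e^{2\pi i\tr(T\tau)}$ that vanishes on the preimage of $Z$ in $\hyp_g$.

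Choose a positive definite $C_0$ whose entries on and above the diagonal are linearly independent over $\Q$. Then $\ell(T)=\tr(TC_0)$ is injective on rational symmetric matrices. If $\epsilon>0$ is the least eigenvalue of $C_0$ and $T$ is positive semidefinite, then $\ell(T)\ge\epsilon\tr T\ge\epsilon|T_{jk}|$ for all $j,k$. So only finitely many $T$ in the expansion have $\ell(T)$ below a given bound. It follows that among the $T$ with $a(T)\ne0$ there is a unique one, $T_0$, at which $\ell$ is smallest.

For $t\ge1$ and every real symmetric $R$,
\[
e^{2\pi t\ell(T_0)}\,|F(R+itC_0)|\ \ge\ |a(T_0)|-\sum_{T\ne T_0}|a(T)|\,e^{-2\pi t(\ell(T)-\ell(T_0))}.
\]
The sum on the right does not depend on $R$. It converges at $t=1$, and each of its nonzero terms decreases to $0$ as $t\to\infty$. So the right side is positive for large $t$, and we take $C=tC_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{it:main}]
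A Siegel parabolic is the stabilizer of a Lagrangian subspace of $\F_p^{2g}$. These subspaces form one orbit under $\Sp_{2g}(\F_p)$, and conjugate subgroups $G$ give isomorphic covers. So we may assume that $U(\F_p)$ consists of the matrices $\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ with $B$ symmetric.

Let $h_1,\dots,h_r$ be a basis of $H=G\cap U(\F_p)$. By the Chinese remainder theorem, there are integral symmetric matrices $B_k\equiv0\pmod N$ such that $h_k$ is the reduction of $\left(\begin{smallmatrix}1&B_k\\0&1\end{smallmatrix}\right)$ modulo $pN$. Thus $h_k[\tau]=[\tau+B_k]$. The group of the cover $\A_{g,pN}\to\A_{g,G}$ is $G/(G\cap\{\pm1\})$, which is $G$ itself if $N\ge3$ or $p=2$. In all cases $H$ embeds in it.

Let $X_0\subset\A_{g,G}$ be a smooth dense open set over which the cover is \'etale. Apply Lemma~\ref{l:torus} to the complement of its preimage in $\A_{g,pN}$. The map
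\[
\phi(x)=[\,x_1B_1+\dots+x_rB_r+iC\,]
\]
takes values over $X_0$ and satisfies $\phi(x+e_k)=h_k\phi(x)$. Proposition~\ref{p:period} gives the theorem.
\end{proof}

\section{Symplectic representations of $S_n$}

\subsection{The representation of Jordan and Dickson}

We use the same representation as \cite{FKW2}. It goes back to Jordan and to Dickson \cite{Di}.

\begin{lemma}\label{l:jordan}
For $n$ and $g$ as in Theorem~\ref{it:Sn}, there are an embedding $S_n\subset\Sp_{2g}(\F_2)$ and a Siegel parabolic whose unipotent radical contains the transpositions $s_j=(2j-1\ \ 2j)$ for $1\le j\le\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
The cases $n=2,4$ follow by restriction from $S_{n+1}$, so assume $n=3$ or $n\ge5$. Let $V_0\subset\F_2^n$ be the hyperplane of vectors with coordinate sum zero. The dot product is alternating on $V_0$, with radical $V_0\cap\langle(1,\dots,1)\rangle$. The quotient $V$ of $V_0$ by this radical is a symplectic representation of $S_n$ of dimension $2g$.

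The cycle $(1\,2\,3)$ moves $e_1+e_2$ by $e_1+e_3$, which is nonzero in $V$. Every nontrivial normal subgroup of $S_n$ contains $(1\,2\,3)$, since $n=3$ or $n\geq5$. So $V$ is faithful.

The vectors $v_j=e_{2j-1}+e_{2j}$ are pairwise orthogonal, so their images lie in a Lagrangian $L\subset V$. Since $s_j(x)=x+(x\cdot v_j)v_j$, each $s_j$ acts trivially on $L$ and on $V/L$. That is, $s_j$ lies in the unipotent radical of the stabilizer of $L$.
\end{proof}

\subsection{Essential dimension at $2$}

The upper bound is the usual reduction to a subgroup of odd index (cf.\ \cite{MR}).

\begin{lemma}\label{l:upper}
Every $S_n$-cover $\tilde X\to X$ satisfies $\ed(\tilde X/X;2)\le\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
Let $d=\lfloor n/2\rfloor$, and let $B\subset S_n$ be the subgroup that permutes the pairs $\{1,2\},\dots,\{2d-1,2d\}$. It has order $2^dd!$, so its index is the product of the odd integers up to $n$. It acts faithfully on $\CC^d$ by signed permutation matrices. Let $W\subset\CC^d$ be the open set where this action is free.

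We may assume that $X$ is smooth and affine. The cover $\tilde X/B\to X$ has odd degree, so it has a component $E$ of odd degree. Let $P\subset\tilde X$ be the preimage of $E$. Then $P\to E$ is a $B$-cover, and $\tilde X\times_XE\cong S_n\times_BP$. By Lemma~\ref{l:90}, $P\to E$ is generically a pullback of $W\to W/B$. Hence $\tilde X\times_XE$ is generically a pullback of $S_n\times_BW\to W/B$. Take $Y$ to be the closure of the image of $E$ in $W/B$, which has dimension at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{it:Sn}]
Use the embedding of Lemma~\ref{l:jordan}. The transpositions $s_j$ generate an elementary abelian $2$-group of rank $\lfloor n/2\rfloor$. Theorem~\ref{it:main}, the definition of $\ed(S_n;2)$ and Lemma~\ref{l:upper} give, in turn,
\[
\lfloor n/2\rfloor\ \le\ \ed(\A_{g,2N}/\A_{g,S_n};2)\ \le\ \ed(S_n;2)\ \le\ \lfloor n/2\rfloor.\qedhere
\]
\end{proof}

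\end{document}
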